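\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sd}{\,d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\weight}[1]{\langle #1\rangle}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\nb}{\mathbf{n}_{\partial\Omega}}
\newcommand{\Je}{\mathbf{J}}
\newcommand{\Xe}{\mathbf{X}}
\newcommand{\ye}{\mathbf{y}}
\newcommand{\pe}{\mathbf{p}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\phie}{\boldsymbol{\varphi}}
\newcommand{\etae}{\boldsymbol{\eta}}
\newcommand{\Lw}{L^\infty_{\omega\ast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
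\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Sharp Interface Limit for a Diffuse Interface
Model for Two-Phase Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels and Lengeler showed that weak solutions of a
Navier--Stokes/Cahn--Hilliard system for two fluids of different densities
converge to varifold solutions of a sharp interface model as the interface
thickness $\eps$ tends to zero, provided that the mobility has a positive limit
or is large compared with $\eps$. We give a short and self-contained proof of
this theorem. The main step is to show that the positive part of the
discrepancy vanishes, and it was previously taken from a blow-up argument of
Chen. We carry it out, up to the boundary and with a rate, by applying the
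divergence theorem to three explicit vector fields.
\end{abstract}

{\small\noindent
{\bf Mathematics Subject Classification (2020):} Primary: 35B25; Secondary:
35Q30, 35Q35, 35R35, 76D45, 76T06\\
{\bf Key words:} Two-phase flow, sharp interface limit, varifold solution,
discrepancy measure, Modica's inequality}

\section{Introduction}

This note is concerned with the passage from a diffuse to a sharp description
of the interface between two viscous incompressible fluids. In the diffuse
description an order parameter $c$ changes from $-1$ to $1$ across a layer of
width $\eps>0$. In the sharp one the layer is replaced by a surface that carries
surface tension. Since this surface may develop singularities, a convergence
result for all times requires a weak notion of surface, and its proof has to
work with little more than the energy inequality.

We consider the model of Abels, Garcke, and Gr\"un \cite{AGG},
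\begin{align}
 \partial_t(\rho\ve)+\Div\big(\ve\otimes(\rho\ve+\tilde\Je)\big)
 -\Div(\nu(c)D\ve)+\nabla p&=-\eps\Div(a(c)\nabla c\otimes\nabla c),
 \label{eq:D1}\\
 \Div\ve=0,\qquad \partial_tc+\ve\cdot\nabla c+\Div\Je&=0,\label{eq:D2}\\
 \eps^{-1}f'(c)+\tfrac\eps2a'(c)|\nabla c|^2-\eps\Div(a(c)\nabla c)&=\mu
 \label{eq:D3}
\end{align}
in $Q=\Omega\times(0,\infty)$, together with initial values for $(\ve,c)$ and
\begin{equation}\label{eq:D4}
 \ve=0,\qquad \nb\cdot\nabla c=\nb\cdot\nabla\mu=0
 \qquad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
The unknowns are the velocity $\ve$, the pressure $p$, the order parameter $c$,
and the chemical potential $\mu$. We write $\rho=\rho(c)$ for the density,
$D\ve$ for the symmetric gradient, and $\Je=-m_\eps(c)\nabla\mu$,
$\tilde\Je=\rho'(c)\Je$ for the diffusive fluxes. The function $f$ is a
double-well potential, and $m_\eps$ is the mobility. Weak solutions were
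constructed in \cite{ADG} for singular potentials; see \cite[Section~3]{AL} for
the smooth potentials used here.

If $m_\eps\to m_0$, one expects in the limit two phases $\Omega^\pm(t)$, in
which $c=\pm1$, separated by a surface $\Gamma(t)$, and the equations
\begin{alignat}{2}
 \rho\partial_t\ve+(\rho\ve+\tilde\Je)\cdot\nabla\ve=\Div\mathbb T,\qquad
 \Div\ve&=\Div\Je=0&\quad&\text{in }\Omega^\pm(t),\label{eq:S1}\\
 -[\mathbb T]\no=2\sigma H\no,\qquad
 V_\Gamma-\no\cdot\ve&=\tfrac12\no\cdot[\Je]&&\text{on }\Gamma(t),\label{eq:S2}\\
 \mu&=\sigma H&&\text{on }\Gamma(t).\label{eq:S3}
\end{alignat}
Here $\mathbb T=\nu D\ve-pI$ and $\Je=-m_0\nabla\mu$. The normal $\no$ points
into $\Omega^+(t)$, and the normal velocity $V_\Gamma$, the mean curvature $H$,
and the jump $[\cdot]$ refer to this orientation. The fields $\ve$ and $\mu$ do
not jump, $\ve$ and $\nb\cdot\Je$ vanish on $\partial\Omega$, and $2\sigma$ is
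the energy of the interface per unit area. If $m_0\equiv0$, then
\eqref{eq:S3} is omitted.

Abels and Lengeler \cite[Theorem~3.3]{AL} justified this limit in the class of
varifold solutions under the condition $\eps/\inf m_\eps\to0$. Their proof, like
the one for matched densities in the appendix of Abels and R\"oger \cite{AR},
follows Chen's work \cite{Chen} on the Cahn--Hilliard equation. The hard part is
to show that the limit of the capillary stress comes from a varifold whose mass
is at least the limit of the free energy. For $a\equiv1$ this amounts to proving
that the positive part of the discrepancy
\[
 \xi_\eps=\frac\eps2|\nabla c|^2-\frac{f(c)}\eps
\]
tends to zero in $L^1$. At this point \cite{AL} quotes
\cite[Theorem~3.6]{Chen}. Chen proves that theorem by blowing up at scale $\eps$,
in the interior and at the boundary, passing to entire solutions by elliptic
compactness, using Modica's gradient bound \cite{Modica85} for them, and
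returning to $\Omega$ by a covering argument. A quantitative refinement is due
to R\"oger and Sch\"atzle \cite{RS}. Under stronger assumptions on $\mu$,
pointwise bounds follow from the maximum principle, cf.\ Hutchinson and
Tonegawa \cite{HT}. Chen's estimate remains in use for other coupled systems;
see Melchionna and Rocca \cite{MR} and the recent paper of Laux and Takasao
\cite{LT}.

Our aim is to show that none of this machinery is needed. We prove that every
$u\in H^2(\Omega)$ with $\nb\cdot\nabla u=0$ and every non-negative
$G\in C^1(\R)$ satisfy
\begin{equation}\label{eq:intro}
 \int_\Omega\frac{|\nabla u|\,\big(|\nabla u|^2-2G(u)\big)^+}{1+u^2}\sd x
 \le C\|\nabla u\|_2\big(\|G'(u)-\Delta u\|_2+\|\nabla u\|_2\big),
\end{equation}
where $C$ depends on $\Omega$ but \emph{not on $G$}. The proof consists of two
integrations by parts. For $G=f/\eps^2$ the inequality controls $\xi_\eps^+$
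away from the wells of $f$, and a third integration by parts deals with the
wells. The rest of the convergence proof is elementary and is given in full.
No result of \cite{AL} or \cite{Chen} is assumed.

To our knowledge, \eqref{eq:intro} and its proof are new, but the ingredients
have a history. The function $|\nabla u|^2-2G(u)$ is the one to which Modica
\cite{Modica85} applies the maximum principle. The vector field
$D^2u\nabla u-\Delta u\nabla u$ is familiar from Reilly's formula \cite{Reilly}
and from $H^2$-estimates \cite[Chapter~3]{Grisvard}. For stable solutions, an
integral bound for the gradient of the discrepancy was obtained by Tonegawa
\cite{Tonegawa}. Our estimate near the wells is a variant of
\cite[Lemma~4.4]{Chen}. The overall scheme, the use of the stress tensor, and
the definition of the varifold are those of \cite{Chen,AL}. The compactness
proof for $c$ follows the interpolation idea of \cite[Remark~3.5]{AL}, and the
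one for $\ve$ is a version of the argument in \cite{ADG,AL}.

The note is organized as follows. Section~\ref{sec:Prelim} lists the textbook
facts that we use. In Section~\ref{sec:Limit} we state the theorem and then prove
it in three steps: compactness, the estimate of the discrepancy, and the passage
to the limit. The second step, Section~\ref{sec:Disc}, contains the new argument.

\section{Notation and Preliminaries}\label{sec:Prelim}

Throughout, $\Omega\subset\R^d$, $d=2,3$, is a bounded smooth domain with outer
normal $\nb$, and $Q_T=\Omega\times(0,T)$. The norm of $L^q(\Omega)$ is
$\|\cdot\|_q$, and $s^+=\max(s,0)$. We write $C^\infty_{0,\sigma}(\Omega)$ for
the divergence free test fields, $L^2_\sigma(\Omega)$ for their closure in
$L^2(\Omega)^d$, and
\[
 H^2_N(\Omega)=\{u\in H^2(\Omega):\nb\cdot\nabla u=0\text{ on }\partial\Omega\}.
\]
Since $d\le3$, we have $H^1(\Omega)\hookrightarrow L^6(\Omega)$ and
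$H^2(\Omega)\hookrightarrow C(\ol\Omega)$. The set of unoriented unit vectors is
$G_{d-1}=S^{d-1}/\{\pm1\}$. For functions of bounded variation see \cite{AFP}.

Every $w\in W^{1,1}(\Omega)$ satisfies
\begin{equation}\label{eq:W11}
 \int_{\partial\Omega}|w|\sd\Ha^{d-1}
 +\int_\Omega\int_\Omega\frac{|w(x)-w(y)|}{|x-y|^{d+2/3}}\sd x\sd y
 \le C\|w\|_{W^{1,1}(\Omega)}
\end{equation}
by the trace theorem and \cite[Proposition~2.2]{DPV}. The space
$H^{1/3}(\Omega)$ has the squared norm
$\|h\|_2^2+\iint|h(x)-h(y)|^2|x-y|^{-d-2/3}\sd x\sd y$ and embeds compactly into
$L^2(\Omega)$.

Let $(\omega_j)\subset C^\infty(\ol\Omega)$ be an orthonormal basis of
$L^2(\Omega)$ consisting of Neumann eigenfunctions,
$-\Delta\omega_j=\Lambda_j\omega_j$. For $s=-1,\frac13,2$ the sum
$\sum_j(1+\Lambda_j)^s(h,\omega_j)_{L^2}^2$ is equivalent to the squared norm on
$H^1(\Omega)'$, $H^{1/3}(\Omega)$, and $H^2_N(\Omega)$, respectively, cf.\
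\cite{LM}. Hence $C^\infty(\ol\Omega)\cap H^2_N(\Omega)$ is dense in
$H^2_N(\Omega)$, and H\"older's inequality for sums gives
\begin{equation}\label{eq:interp}
 \|h\|_2\le C\|h\|_{H^{1/3}(\Omega)}^{3/4}\|h\|_{H^1(\Omega)'}^{1/4}.
\end{equation}

We denote by $\M(\ol\Omega)$ the space of finite Radon measures on $\ol\Omega$.
The subscript in $\Lw$ indicates weak-$\ast$ measurability. The space
$\Lw(0,\infty;\M(\ol\Omega))$ is the dual of the separable space
$L^1(0,\infty;C(\ol\Omega))$, cf.\ \cite{Edwards}, so that its bounded sequences
have weak-$\ast$ convergent subsequences. Finally, dominated convergence shows
for uniformly bounded functions $h_k$ that
\begin{equation}\label{eq:product}
 h_k\to h\text{ a.e.},\quad w_k\rightharpoonup w\text{ in }L^2
 \qquad\Longrightarrow\qquad h_kw_k\rightharpoonup hw\text{ in }L^2.
\end{equation}

\section{Sharp Interface Limit}\label{sec:Limit}

We begin with the hypotheses on the coefficients and the two notions of solution.

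\begin{assumption}\label{ass}
There are $\kappa\in(0,1)$, $K>0$, and $p\ge3$ with the following properties.
\begin{itemize}
\item $f\in C^3(\R)$ is non-negative, its zeros are exactly $\pm1$, and
$f''(s)\ge\kappa|s|^{p-2}$ for $|s|\ge1-\kappa$.
\item $\rho,a,\nu\in C^1(\R)$ take values in $[\kappa,K]$. Moreover, $\rho'$ is
bounded, and $\rho$ is affine on $[-1,1]$.
\item $m_\eps,m_0\in C^1(\R)$ take values in $[0,K]$, and $m_\eps\to m_0$
uniformly as $\eps\to0$. Either $m_0\ge\kappa$, which we abbreviate by $m_0>0$,
or $m_0\equiv0$. The numbers $\ol m_\eps:=\inf m_\eps$ satisfy
$\eps/\ol m_\eps\to0$, which is automatic if $m_0>0$.
\end{itemize}
\end{assumption}

Put $A(s)=\int_0^s\sqrt{a(r)}\sd r$ and
$\sigma=\int_{-1}^1\sqrt{a(s)f(s)/2}\sd s$. The energy density, the discrepancy,
and the free energy are
\[
 e_\eps(c)=\frac\eps2|\nabla A(c)|^2+\frac{f(c)}\eps,\quad
 \xi_\eps(c)=\frac\eps2|\nabla A(c)|^2-\frac{f(c)}\eps,\quad
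 \E_\eps(c)=\int_\Omega e_\eps(c)\sd x.
\]

\begin{defn}\label{def:varifold}
Let $\ve_0\in L^2_\sigma(\Omega)$, and let $E_0\subset\Omega$ have finite
perimeter. A \emph{varifold solution} of \eqref{eq:S1}--\eqref{eq:S3} with
initial values $(\ve_0,E_0)$ consists of $\ve$, $E$, $V$ and, if $m_0>0$, of
$\mu$, subject to the following conditions.
\begin{enumerate}
\item $\ve\in L^2(0,\infty;H^1_0(\Omega)^d)\cap
L^\infty(0,\infty;L^2_\sigma(\Omega))$. If $m_0>0$, then
$\mu\in L^2_{loc}([0,\infty);H^1(\Omega))$ and $\nabla\mu\in L^2(Q)^d$.
\item $E\subset\Omega\times[0,\infty)$ is measurable, its time slices $E_t$ all
have the volume $|E_0|$, and
$\chi_E\in C([0,\infty);L^1(\Omega))\cap\Lw(0,\infty;BV(\Omega))$.
\item $V=V^tdt$ is a Radon measure on $\ol\Omega\times G_{d-1}\times(0,\infty)$.
For almost every $t$ there are a Radon measure $\lambda^t$ on $\ol\Omega$ and
$\lambda^t$-measurable $b_i^t\colon\ol\Omega\to[0,1]$,
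$\pe_i^t\colon\ol\Omega\to G_{d-1}$ such that
\begin{equation}\label{eq:V}
 \int\psi\sd V^t=\sum_{i=1}^d\int_{\ol\Omega}b_i^t(x)\,\psi(x,\pe_i^t(x))
 \sd\lambda^t(x)\quad\text{for all }\psi\in C(\ol\Omega\times G_{d-1}),
\end{equation}
$\sum_ib_i^t\ge1$ and $\sum_i\pe_i^t\otimes\pe_i^t=I$ hold $\lambda^t$-a.e., and
$2\sigma|\nabla\chi_{E_t}|\le\lambda^t$ as measures. We set
$\weight{\delta V^t,\etae}=\int(I-\pe\otimes\pe):\nabla\etae\sd V^t(x,\pe)$.
\item Let $c=2\chi_E-1$, let $\Je=-m_0(c)\nabla\mu$ (with $\Je=0$ if
$m_0\equiv0$), and let $\tilde\Je=\rho'(c)\Je$. For all
$\phie\in C_0^\infty([0,\infty);C^\infty_{0,\sigma}(\Omega))$ and
$\psi\in C_0^\infty(\ol\Omega\times[0,\infty))$,
\begin{gather}
 \int_Q\Big(-\rho(c)\ve\cdot\partial_t\phie
 -\ve\otimes(\rho(c)\ve+\tilde\Je):\nabla\phie+\nu(c)D\ve:D\phie\Big)\sd(x,t)
 \nonumber\\
 -\int_\Omega\rho(c(0))\ve_0\cdot\phie(0)\sd x
 =-\int_0^\infty\weight{\delta V^t,\phie}\sd t,\label{eq:NS}\\
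 2\int_E\big(\partial_t\psi+\Div(\psi\ve)\big)\sd(x,t)
 +\int_Q\Je\cdot\nabla\psi\sd(x,t)+2\int_{E_0}\psi(0)\sd x=0.\label{eq:transport}
\end{gather}
If $m_0>0$, then for almost every $t$ and all $\etae\in C_0^1(\Omega;\R^d)$,
\begin{equation}\label{eq:GT}
 2\int_{E_t}\Div(\mu\etae)\sd x=\weight{\delta V^t,\etae}.
\end{equation}
\item With $\mathcal F(t)=\frac12\int_\Omega\rho(c(t))|\ve(t)|^2\sd x
+\lambda^t(\ol\Omega)$ we have, for almost all $0<s<t$,
\begin{equation}\label{eq:energy}
 \mathcal F(t)+\int_s^t\int_\Omega\big(\nu(c)|D\ve|^2-\Je\cdot\nabla\mu\big)
 \sd x\sd\tau\le\mathcal F(s),
\end{equation}
where the term $\Je\cdot\nabla\mu$ is absent if $m_0\equiv0$.
\end{enumerate}
\end{defn}

A \emph{weak solution} of \eqref{eq:D1}--\eqref{eq:D4} is a triple
\begin{gather*}
 \ve_\eps\in L^2(0,\infty;H_0^1(\Omega)^d),\qquad
 c_\eps\in L^2_{loc}([0,\infty);H^2_N(\Omega)),\qquad
 \mu_\eps\in L^2_{loc}([0,\infty);H^1(\Omega))
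\end{gather*}
with the following properties. The pair $(\ve_\eps,c_\eps)$ is weakly continuous
on $[0,\infty)$ with values in $L^2_\sigma(\Omega)\times H^1(\Omega)$ and starts
at $(\ve_{0,\eps},c_{0,\eps})$. Equation \eqref{eq:D3} holds almost everywhere.
With $\Je_\eps=-m_\eps(c_\eps)\nabla\mu_\eps$,
$\tilde\Je_\eps=\rho'(c_\eps)\Je_\eps$, and $\phie,\psi$ as above,
\begin{gather}
 \int_Q\Big(-\rho(c_\eps)\ve_\eps\cdot\partial_t\phie
 -\ve_\eps\otimes(\rho(c_\eps)\ve_\eps+\tilde\Je_\eps):\nabla\phie
 +\nu(c_\eps)D\ve_\eps:D\phie\Big)\sd(x,t)\nonumber\\
 -\int_\Omega\rho(c_{0,\eps})\ve_{0,\eps}\cdot\phie(0)\sd x
 =\int_Q\eps a(c_\eps)\nabla c_\eps\otimes\nabla c_\eps:\nabla\phie\sd(x,t),
 \label{eq:wNS}\\
 \int_Q\Big(c_\eps\big(\partial_t\psi+\Div(\psi\ve_\eps)\big)
 +\Je_\eps\cdot\nabla\psi\Big)\sd(x,t)+\int_\Omega c_{0,\eps}\psi(0)\sd x=0.
 \label{eq:wCH}
\end{gather}
Lastly, the total energy
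$\mathcal F_\eps(t)=\frac12\int_\Omega\rho(c_\eps(t))|\ve_\eps(t)|^2\sd x
+\E_\eps(c_\eps(t))$ satisfies
\begin{equation}\label{eq:wEnergy}
 \mathcal F_\eps(t)+\mathcal D_\eps(s,t)\le\mathcal F_\eps(s),\qquad
 \mathcal D_\eps(s,t):=\int_s^t\!\int_\Omega\big(\nu(c_\eps)|D\ve_\eps|^2
 +m_\eps(c_\eps)|\nabla\mu_\eps|^2\big)\sd x\sd\tau,
\end{equation}
for $s=0$ and for almost every $s>0$, and for all $t\ge s$.

\begin{theorem}[Abels and Lengeler]\label{thm:main}
Let Assumption~\ref{ass} hold. For $\eps\in(0,1]$ let
$(\ve_\eps,c_\eps,\mu_\eps)$ be a weak solution whose initial values satisfy
\[
 \frac1{|\Omega|}\int_\Omega c_{0,\eps}\sd x=\bar c,\qquad
 \frac12\|\ve_{0,\eps}\|_2^2+\E_\eps(c_{0,\eps})\le R
\]
with fixed $\bar c\in(-1,1)$ and $R>0$. Then the following holds along some
sequence $\eps_k\to0$.
\begin{enumerate}
\item $\ve_{\eps_k}\to\ve$ weakly in $L^2(0,\infty;H^1(\Omega)^d)$ and strongly
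in $L^2_{loc}([0,\infty);L^2_\sigma(\Omega))$, and
$\ve_{0,\eps_k}\rightharpoonup\ve_0$ in $L^2_\sigma(\Omega)$. If $m_0>0$, then
$\mu_{\eps_k}\rightharpoonup\mu$ in $L^2_{loc}([0,\infty);H^1(\Omega))$.
\item For a measurable set $E\subset\Omega\times[0,\infty)$ we have
$c_{\eps_k}\to2\chi_E-1$ a.e.\ in $Q$ and in
$C^{1/9}_{loc}([0,\infty);L^2(\Omega))$. Moreover,
$c_{0,\eps_k}\to2\chi_{E_0}-1$ a.e.\ in $\Omega$, where $E_0$ is the slice of
$E$ at $t=0$.
\item There are Radon measures $\lambda,\lambda_{ij}$ on
$\ol\Omega\times[0,\infty)$ such that, in $\M(\ol\Omega\times[0,T])$ for each
$T>0$,
\[
 e_{\eps_k}(c_{\eps_k})\sd x\sd t\rightharpoonup^\ast\lambda,\qquad
 \eps_ka(c_{\eps_k})\partial_ic_{\eps_k}\partial_jc_{\eps_k}\sd x\sd t
 \rightharpoonup^\ast\lambda_{ij}.
\]
\item There is a measure $V$ which, together with $\ve$, $E$ and, if $m_0>0$,
$\mu$, forms a varifold solution with initial values $(\ve_0,E_0)$. Here
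$\lambda=\lambda^tdt$, and for all $T>0$ and
$\etae\in C^1(\ol\Omega\times[0,T];\R^d)$,
\begin{equation}\label{eq:repr}
 \int_0^T\weight{\delta V^t,\etae}\sd t
 =\int_{\ol\Omega\times[0,T]}\nabla\etae:\big(I\sd\lambda-(d\lambda_{ij})\big).
\end{equation}
\item Suppose that $\ve_{0,\eps_k}\to\ve_0$ in $L^2_\sigma(\Omega)$ and that
$\E_{\eps_k}(c_{0,\eps_k})$ converges to a number $\E_0$, for instance to
$2\sigma|\nabla\chi_{E_0}|(\Omega)$. Then \eqref{eq:energy} holds for $s=0$ and
almost every $t>0$, with $\E_0$ in place of $\lambda^0(\ol\Omega)$.
\end{enumerate}
\end{theorem}

\begin{rem}
This is \cite[Theorem~3.3]{AL}, with the following points of the arXiv text
made precise.
\begin{enumerate}
\item[(i)] The condition $\eps/\ol m_\eps\to0$ is announced in the abstract of
\cite{AL} and invoked as an assumption in Theorem~3.9 there, although
Assumption~3.1 there shows only $\ol m_\eps\to0$. The bound on $\rho'$ is used
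tacitly in Lemma~3.8 there.
\item[(ii)] The factor $2$ in the last term of \eqref{eq:transport} is missing
in \cite{AL}. Test functions $\psi=\psi(t)$ show that it is needed.
\item[(iii)] In \cite{AL}, $\sigma$ is written without the factor $a$. For
$a\equiv1$ there is no difference, but in general the factor cannot be dropped.
Indeed, let $a$ be a constant less than $1$, let $\ve_{0,\eps}=0$, and let
$c_{0,\eps}$ be a recovery sequence \cite{Modica87} for a set of least perimeter
with the given volume. Then the energy inequality yields
$\lambda^t(\ol\Omega)\le2\sigma|\nabla\chi_{E_t}|(\Omega)$. So the bound
$2\sigma|\nabla\chi_{E_t}|\le\lambda^t$ fails for any larger constant.
\end{enumerate}
\end{rem}

\subsection{Compactness}

Constants $C$ and $C_T$ are independent of $\eps$ and $t$. We pass to
subsequences without relabeling and abbreviate the index $\eps_k$ by $k$.
The assumptions on $f$ imply
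\begin{equation}\label{eq:f}
 (|s|-1)^2\le Cf(s),\qquad|s|^3\le C(1+f(s))\qquad\text{for all }s\in\R.
\end{equation}
Together with \eqref{eq:wEnergy}, Korn's inequality, and $m_\eps\le K$, this
gives
\begin{equation}\label{eq:apriori}
 \begin{split}
 \sup_{t\ge0}\big(\|\ve_\eps(t)\|_2+\|c_\eps(t)\|_3+\E_\eps(c_\eps(t))\big)
 +\|\ve_\eps\|_{L^2(0,\infty;H^1)}&\le C,\\
 \|\Je_\eps\|_{L^2(Q)}^2+\int_Qm_\eps(c_\eps)|\nabla\mu_\eps|^2\sd(x,t)&\le C.
 \end{split}
\end{equation}

\begin{lem}\label{lem:c}
Assertion 2 of Theorem~\ref{thm:main} holds along a sequence $\eps_k\to0$. The
set $E$ satisfies condition 2 of Definition~\ref{def:varifold}, $E_0$ has finite
perimeter, and $|E_t|=\frac{1+\bar c}2|\Omega|$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $W(s)=\int_0^s\big||r|-1\big|\sd r$. The integrand is at most $y$ only on a
set of measure at most $4y$, and hence $|s-s'|^2\le8|W(s)-W(s')|$. By
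\eqref{eq:f} we have $|\nabla W(c_\eps)|\le Ce_\eps(c_\eps)$, so that
$W(c_\eps(t))$ is bounded in $W^{1,1}(\Omega)$. Now \eqref{eq:W11} yields
\[
 \|c_\eps(t)\|_{H^{1/3}(\Omega)}\le C\qquad\text{for all }t\ge0.
\]
Since $\|c_\eps\ve_\eps\|_2\le\|c_\eps\|_3\|\ve_\eps\|_6$, the flux
$c_\eps\ve_\eps+\Je_\eps$ is bounded in $L^2(Q)^d$. Therefore \eqref{eq:wCH}
gives $\|c_\eps(t)-c_\eps(s)\|_{H^1(\Omega)'}\le C|t-s|^{1/2}$, and
\eqref{eq:interp} gives
\[
 \|c_\eps(t)-c_\eps(s)\|_2\le C|t-s|^{1/8}.
\]
By the Arzel\`a--Ascoli theorem a sequence $c_k$ converges to some $c$ in
$C([0,T];L^2(\Omega))$ for every $T$. As $\frac19<\frac18$, it also converges in
$C^{1/9}([0,T];L^2(\Omega))$. A subsequence converges a.e.\ in $Q$ and, at $t=0$,
a.e.\ in $\Omega$. From $\||c_k(t)|-1\|_2^2\le C\eps_k$ we get $c=2\chi_E-1$. The
formula for $|E_t|$ follows because \eqref{eq:wCH} conserves
$\int_\Omega c_k\sd x$.

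It remains to bound the perimeter, which we do as in \cite{Modica87}. Let
$\Phi(s)=\int_{-1}^s\sqrt{2a(r)f(r)}\,\chi_{[-1,1]}(r)\sd r$. This function is
Lipschitz, $\Phi(c)=2\sigma\chi_E$, and $|\nabla\Phi(c_k)|\le e_k(c_k)$ by
Young's inequality. Thus
\begin{equation}\label{eq:MM}
 \int_\Omega\Phi(c_k(t))\Div\etae\sd x\le\int_\Omega|\etae|\,e_k(c_k(t))\sd x
 \qquad\text{for }\etae\in C_0^1(\Omega;\R^d),\ t\ge0.
\end{equation}
The left-hand side tends to $2\sigma\int_{E_t}\Div\etae\sd x$, locally uniformly
in $t$, and so $|\nabla\chi_{E_t}|(\Omega)\le C$. Being bounded in $BV(\Omega)$
and continuous in $L^1(\Omega)$, the map $t\mapsto\chi_{E_t}$ is weak-$\ast$
continuous in $BV(\Omega)$.
\end{proof}

Next we rewrite \eqref{eq:D3}. The map $A$ is a $C^2$-diffeomorphism of $\R$. If
$c\in H^2_N(\Omega)$, then $c$ is bounded and $\nabla c\in L^4$, so that
$u=A(c)\in H^2_N(\Omega)$. With $F=f\circ A^{-1}$, equation \eqref{eq:D3} becomes
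\begin{equation}\label{eq:elliptic}
 \frac{\mu}{\sqrt{a(c)}}=\frac{F'(u)}\eps-\eps\Delta u,\qquad
 F'(u)=\frac{f'(c)}{\sqrt{a(c)}}.
\end{equation}
Consequently the stress tensor $\St=e_\eps(c)I-\eps\nabla u\otimes\nabla u$
has the divergence $(\eps^{-1}F'(u)-\eps\Delta u)\nabla u=\mu\nabla c$. For our
solutions this means that, for almost every $t$,
\begin{equation}\label{eq:stress}
 \int_\Omega c_k\Div(\mu_k\etae)\sd x=\int_\Omega\St_k:\nabla\etae\sd x
 \qquad\text{for all }\etae\in C^1_0(\Omega;\R^d).
\end{equation}

\begin{lem}\label{lem:mu}
For every $T>0$ we have
$\int_0^T\|\mu_k\|_{H^1(\Omega)}^2\sd t\le C_T/\ol m_k$ if $k$ is large enough.
\end{lem}

\begin{proof}
Let $t_0\in[0,T]$. Since $0<|E_{t_0}|<|\Omega|$, the function $c(t_0)$ is not
constant. Hence $\int_\Omega c(t_0)\Div\etae\sd x=2$ for some
$\etae\in C_0^\infty(\Omega;\R^d)$. By Lemma~\ref{lem:c},
$\int_\Omega c_k(t)\Div\etae\sd x\ge1$ for all $t$ in a neighborhood of $t_0$ and
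all large $k$. For almost all such $t$, \eqref{eq:stress} and Poincar\'e's
inequality show that the mean value $\bar\mu_k$ of $\mu_k(t)$ satisfies
\[
 |\bar\mu_k|\le\Big|\int_\Omega\St_k:\nabla\etae
 -c_k\Div\big((\mu_k-\bar\mu_k)\etae\big)\sd x\Big|
 \le C(\etae)\big(1+\|\nabla\mu_k\|_2\big).
\]
Finitely many of these neighborhoods cover $[0,T]$. The claim follows from
\eqref{eq:apriori} and $\ol m_k\le K$.
\end{proof}

\begin{lem}\label{lem:v}
Along a subsequence, assertion 1 of Theorem~\ref{thm:main} holds, and the limits
satisfy condition 1 of Definition~\ref{def:varifold}.
\end{lem}

\begin{proof}
In view of \eqref{eq:apriori} and Lemma~\ref{lem:mu}, only the strong
convergence of $\ve_k$ needs proof. Choose an orthonormal basis
$(\phie_j)\subset C^\infty_{0,\sigma}(\Omega)$ of $L^2_\sigma(\Omega)$, and let
$\Pi_n$ be the orthogonal projection of $L^2(\Omega)^d$ onto the span of
$\phie_1,\dots,\phie_n$. By Rellich's theorem there are $\delta_n\to0$ such that
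$\|\we-\Pi_n\we\|_2\le\delta_n\|\we\|_{H^1}$ for all
$\we\in H^1(\Omega)^d\cap L^2_\sigma(\Omega)$.

All tensors that multiply $\nabla\phie$ or $D\phie$ in \eqref{eq:wNS} are bounded
in $L^2(0,T;L^1(\Omega))$, by \eqref{eq:apriori}. Hence
$t\mapsto\int_\Omega\rho(c_k)\ve_k\cdot\phie_j\sd x$ is bounded in $H^1(0,T)$ for
each $j$. By \eqref{eq:product}, it follows that
$\Pi_n(\rho(c_k)\ve_k)\to\Pi_n(\rho(c)\ve)$ strongly in $L^2(Q_T)$. Since also
$\rho(c_k)\ve\to\rho(c)\ve$ in $L^2(Q_T)$, the differences $\we_k=\ve_k-\ve$
satisfy $\Pi_n(\rho(c_k)\we_k)\to0$ in $L^2(Q_T)$ for each $n$. Therefore
\[
 \int_{Q_T}\rho(c_k)|\we_k|^2
 =\int_{Q_T}\Pi_n(\rho(c_k)\we_k)\cdot\we_k
 +\int_{Q_T}\rho(c_k)\we_k\cdot(\we_k-\Pi_n\we_k)\le o(1)+C\delta_n
\]
as $k\to\infty$. Now let $n\to\infty$ and use $\rho\ge\kappa$.
\end{proof}

\subsection{Estimate of the Discrepancy}\label{sec:Disc}

The next lemma is inequality \eqref{eq:intro}. It involves neither $\eps$ nor
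the shape of the potential.

\begin{lem}\label{lem:key}
Let $G\in C^1(\R)$ be non-negative, let $u\in H^2_N(\Omega)$, and put
\[
 P=|\nabla u|^2-2G(u),\qquad g=G'(u)-\Delta u.
\]
Then, with a constant $C$ that depends only on $\Omega$,
\begin{equation}\label{eq:key}
 \int_\Omega\frac{|\nabla u|\,P^+}{1+u^2}\sd x
 \le C\|\nabla u\|_2\big(\|g\|_2+\|\nabla u\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $u\in C^\infty(\ol\Omega)$ and $G>0$. Indeed, in general we
replace $G$ by $G+\frac1j$ and $u$ by smooth functions $u_j\to u$ in
$H^2_N(\Omega)$. These converge uniformly, so the right-hand side of
\eqref{eq:key} converges, and Fatou's lemma applies on the left.

Let $q=|\nabla u|$ and $U=\{P>0\}$. Then $q$ is bounded away from zero on $U$,
and there we define
\[
 \no=\frac{\nabla u}q,\qquad\ye=D^2u\,\no-\Delta u\,\no,\qquad
 \phi=\frac P{q^2}\in(0,1).
\]
Extended by zero, $\phi=P^+/\max(q^2,2G(u))$ is Lipschitz on $\ol\Omega$. The
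gradients of $\phi$ and $P^+$ vanish a.e.\ outside $U$. On $U$, direct
differentiation and $G'(u)=\Delta u+g$ give
\begin{equation}\label{eq:grads}
 \nabla q=\ye+\Delta u\,\no,\qquad\nabla P=2q(\ye-g\no),\qquad
 q\nabla\phi=2(\ye-g\no)-2\phi\nabla q.
\end{equation}

\emph{Step 1: An $L^2$-bound for $\ye$.} The smooth field
$\Xe=D^2u\nabla u-\Delta u\nabla u$ equals $q\ye$ on $U$, where
\[
 \Div\Xe=|D^2u|^2-(\Delta u)^2\ge|D^2u\,\no|^2-(\Delta u)^2
 =|\ye|^2+2\Delta u\,\no\cdot\ye.
\]
By \eqref{eq:grads},
\[
 \nabla\phi\cdot\Xe=2|\ye|^2-2g\,\no\cdot\ye
 -2\phi\big(|\ye|^2+\Delta u\,\no\cdot\ye\big).
\]
The terms containing $\Delta u$ cancel in $\phi\Div\Xe+\nabla\phi\cdot\Xe$; this
is the reason for the choice of $\phi$. We are left with
\begin{equation}\label{eq:div1}
 \Div(\phi\Xe)\ge(2-\phi)|\ye|^2-2g\,\no\cdot\ye\ge|\ye|^2-2|g||\ye|
 \qquad\text{on }U.
\end{equation}
On $\partial\Omega$ the vector $\nabla u$ is tangential. Differentiating
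$\nb\cdot\nabla u=0$ in this direction, we find
$|\nb\cdot\Xe|=|\nb\cdot D^2u\nabla u|\le Cq^2$, where $C$ bounds the curvature
of $\partial\Omega$. Thus $|\nb\cdot\phi\Xe|\le CP^+$. The divergence theorem,
the trace inequality in \eqref{eq:W11}, and \eqref{eq:grads} now yield
\[
 \int_U\big(|\ye|^2-2|g||\ye|\big)\sd x
 \le C\int_{\partial\Omega}P^+\sd\Ha^{d-1}
 \le C\int_U\big(q^2+q|\ye|+q|g|\big)\sd x.
\]
By Young's inequality,
\begin{equation}\label{eq:y}
 \|\ye\|_{L^2(U)}\le C\big(\|g\|_2+\|q\|_2\big).
\end{equation}

\emph{Step 2: From $\ye$ to $P^+$.} The field $P^+\no:=\phi q\nabla u$ is
Lipschitz, vanishes outside $U$, and is tangential on $\partial\Omega$. On $U$ we
have $q\Div\no=\Delta u-\no\cdot\nabla q=-\no\cdot\ye$. Hence, by
\eqref{eq:grads},
\[
 \Div(P^+\no)=q\big((2-\phi)\,\no\cdot\ye-2g\big)\qquad\text{on }U.
\]
The divergence theorem for $\arctan(u)P^+\no$ gives
\[
 \int_\Omega\frac{qP^+}{1+u^2}\sd x=-\int_U\arctan(u)\Div(P^+\no)\sd x
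 \le\pi\int_Uq\big(|\ye|+|g|\big)\sd x,
\]
and \eqref{eq:key} follows from \eqref{eq:y}.
\end{proof}

\begin{theorem}\label{thm:disc}
Let $\eps\in(0,1]$, $\delta\in(0,\frac12]$, and $c\in H^2_N(\Omega)$. Define
$\mu$ by \eqref{eq:D3}, and write $\E=\E_\eps(c)$. Then
\begin{equation}\label{eq:disc}
 \int_\Omega\xi_\eps(c)^+\sd x
 \le C\delta\,\E+\frac C\delta\Big(\sqrt{\eps\E}\,\|\mu\|_2+\eps\E\Big),
\end{equation}
where $C$ depends only on $\Omega$, $f$, and $a$.
\end{theorem}

\begin{proof}
Let $u=A(c)$ and $M=\{|c|<1-\delta\}$. We apply Lemma~\ref{lem:key} with
$G=F/\eps^2$. By \eqref{eq:elliptic},
\[
 P=\frac2\eps\,\xi_\eps(c),\qquad g=\frac\mu{\eps\sqrt{a(c)}},\qquad
 \|\nabla u\|_2^2\le\frac{2\E}\eps.
\]
On $M\cap\{P>0\}$ we have $|u|\le\sqrt K$ and, by \eqref{eq:f},
$|\nabla u|\ge\sqrt{2f(c)}/\eps\ge\delta/(C\eps)$. Multiplying \eqref{eq:key} by
$\eps^2/\delta$, we obtain
\begin{equation}\label{eq:middle}
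 \int_M\xi_\eps(c)^+\sd x
 \le\frac C\delta\Big(\sqrt{\eps\E}\,\|\mu\|_2+\eps\E\Big).
\end{equation}

Outside $M$ the whole gradient energy is small. To see this, let $\beta$ be the
continuous odd function that is linear on $[-1+\delta,1-\delta]$ and equals
$s-1$ for $s\ge1-\delta$. Then $\beta'=1$ for $|s|>1-\delta$, and
$\beta'\ge-2\delta$ in between. Moreover,
\[
 |\beta(s)|\le\big||s|-1\big|\le C\sqrt{f(s)},\qquad
 -\beta(s)f'(s)\le C\delta f(s).
\]
For the last inequality, note that $\beta$ and $f'$ have the same sign for
$|s|\ge1-\kappa$, by convexity, whereas $|\beta|\le\delta$ and $|f'|\le Cf$ for
$|s|\le1-\kappa$. Testing \eqref{eq:elliptic} with $\beta(c)$ gives
\[
 \int_\Omega\eps\sqrt{a(c)}\,\beta'(c)|\nabla c|^2\sd x
 =\int_\Omega\Big(\mu-\frac{f'(c)}\eps\Big)\frac{\beta(c)}{\sqrt{a(c)}}\sd x
 \le C\sqrt{\eps\E}\,\|\mu\|_2+C\delta\,\E.
\]
The contribution of $M$ to the left-hand side is at least $-C\delta\,\E$. Hence
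\[
 \int_{\Omega\setminus M}\xi_\eps(c)^+\sd x
 \le\frac K2\int_{\Omega\setminus M}\eps|\nabla c|^2\sd x
 \le C\sqrt{\eps\E}\,\|\mu\|_2+C\delta\,\E.
\]
Adding \eqref{eq:middle} proves \eqref{eq:disc}.
\end{proof}

We apply \eqref{eq:disc} to $c_k(t)$ with $\delta=(\eps_k/\ol m_k)^{1/4}$ and
integrate in time. By \eqref{eq:apriori} and Lemma~\ref{lem:mu}, for large $k$,
\begin{equation}\label{eq:rate}
 \int_{Q_T}\xi_k(c_k)^+\sd(x,t)\le C_T\Big(\frac{\eps_k}{\ol m_k}\Big)^{1/4}
 \to_{k\to\infty}0.
\end{equation}

\subsection{Passage to the Limit}

We complete the proof of Theorem~\ref{thm:main}. Assertions 1 and 2, and
conditions 1 and 2 of Definition~\ref{def:varifold}, were obtained in
Lemmas~\ref{lem:c} and~\ref{lem:v}.

\medskip\noindent\emph{The measures.}
Let $u_k=A(c_k)$. The functions $e_k(c_k)$ and
$\eps_k\partial_iu_k\partial_ju_k=\eps_ka(c_k)\partial_ic_k\partial_jc_k$ are
bounded in $L^\infty(0,\infty;L^1(\Omega))$. Along a subsequence they converge
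weak-$\ast$ in $\Lw(0,\infty;\M(\ol\Omega))$ to limits $\lambda^t$ and
$\lambda_{ij}^t$. This gives assertion 3 with $\lambda=\lambda^tdt$ and
$\lambda_{ij}=\lambda_{ij}^tdt$.

Multiply \eqref{eq:MM} by a non-negative test function of $t$, integrate, and let
$k\to\infty$. We obtain
$2\sigma\int_{E_t}\Div\etae\sd x\le\int|\etae|\sd\lambda^t$ for almost every $t$.
By separability the exceptional set can be chosen independently of $\etae$, and
so $2\sigma|\nabla\chi_{E_t}|\le\lambda^t$.

\medskip\noindent\emph{The varifold.}
The matrix $\eps_k\nabla u_k\otimes\nabla u_k$ is positive semidefinite, and its
trace is $e_k(c_k)+\xi_k(c_k)$. By \eqref{eq:rate}, the matrix-valued measure
$(\lambda_{ij})$ is therefore positive semidefinite with trace at most $\lambda$.
The Radon--Nikodym theorem gives $(\lambda_{ij})=N\lambda$ with a Borel field $N$
of symmetric matrices such that $N\ge0$ and $\operatorname{tr}N\le1$. Eigenvalues
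and an orthonormal eigenbasis can be chosen as Borel functions of a symmetric
matrix. Thus
\[
 N=\sum_{i=1}^d\gamma_i\,\pe_i\otimes\pe_i,\qquad
 \sum_{i=1}^d\pe_i\otimes\pe_i=I,\qquad\gamma_i\ge0,\qquad
 \gamma:=\sum_{i=1}^d\gamma_i\le1
\]
with Borel functions $\gamma_i,\pe_i$ of $(x,t)$. As in \cite{Chen,AL}, put
$b_i=\gamma_i+\frac{1-\gamma}{d-1}$ and define $V^t$ by \eqref{eq:V}. Then
$0\le b_i\le1$ and $\sum_ib_i=1+\frac{1-\gamma}{d-1}\ge1$, so that condition 3 of
Definition~\ref{def:varifold} holds. Furthermore,
\[
 \sum_{i=1}^db_i(I-\pe_i\otimes\pe_i)=(\gamma I-N)+(1-\gamma)I=I-N.
\]
This proves \eqref{eq:repr}. Equivalently,
\begin{equation}\label{eq:stressconv}
 \int_{Q_T}\St_k:\nabla\etae\sd(x,t)\to\int_0^T\weight{\delta V^t,\etae}\sd t
 \qquad\text{for all }\etae\in C^1(\ol\Omega\times[0,T];\R^d).
\end{equation}

\medskip\noindent\emph{The equations.}
We have $\Je_k\rightharpoonup\Je$ and $\tilde\Je_k\rightharpoonup\tilde\Je$ in
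$L^2(Q)^d$. If $m_0>0$, this follows from \eqref{eq:product}. If $m_0\equiv0$, it
follows from $\|\Je_k\|_{L^2(Q)}^2\le C\sup m_k\to0$. Moreover, $c_k$, $\ve_k$,
and $\rho(c_k)\ve_k$ converge strongly in $L^2(Q_T)$, while
$\nu(c_k)D\ve_k\rightharpoonup\nu(c)D\ve$ and
$\rho(c_{0,k})\ve_{0,k}\rightharpoonup\rho(c(0))\ve_0$ in $L^2$ by
\eqref{eq:product}. So the left-hand sides of \eqref{eq:wNS} and \eqref{eq:wCH}
converge term by term.

Since $\Div\phie=0$, the right-hand side of \eqref{eq:wNS} equals
$-\int_Q\St_k:\nabla\phie\sd(x,t)$, and \eqref{eq:stressconv} gives
\eqref{eq:NS}. In the limit of \eqref{eq:wCH} we insert $c=2\chi_E-1$. The terms
coming from the constant $-1$ add up to zero, and \eqref{eq:transport} remains.

If $m_0>0$, we multiply \eqref{eq:stress} by a test function of $t$ and
integrate. We can pass to the limit by \eqref{eq:stressconv}, the strong
convergence of $c_k$, and the weak convergence of $\mu_k$ in
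$L^2(0,T;H^1(\Omega))$. As $\int_\Omega\Div(\mu\etae)\sd x=0$, this yields
\eqref{eq:GT}. Again the exceptional set of times is independent of $\etae$ by
separability. Condition 4 of Definition~\ref{def:varifold} is proved.

\medskip\noindent\emph{The energy inequality.}
Let $\mathcal D(s,t)$ be the double integral in \eqref{eq:energy}. By
\eqref{eq:product}, $\sqrt{\nu(c_k)}D\ve_k$ and, if $m_0>0$,
$\sqrt{m_k(c_k)}\nabla\mu_k$ converge weakly in $L^2(Q)$ to the corresponding
expressions in $\ve,\mu,c$. Hence
$\mathcal D(s,t)\le\liminf_k\mathcal D_k(s,t)$. Moreover,
$\int_J\mathcal F_k\sd\tau\to\int_J\mathcal F\sd\tau$ for every bounded interval
$J\subset(0,\infty)$, by Lemma~\ref{lem:v} and the definition of $\lambda^t$. For
$0<h<s<t$, averaging \eqref{eq:wEnergy} gives
\[
 \frac1h\int_t^{t+h}\mathcal F_k\sd\tau+\mathcal D_k(s,t)
 \le\frac1h\int_{s-h}^s\mathcal F_k\sd\tau.
\]
Letting first $k\to\infty$ and then $h\to0$, we obtain \eqref{eq:energy} whenever
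$s$ and $t$ are Lebesgue points of $\mathcal F$. This is condition 5 of
Definition~\ref{def:varifold}, and assertion 4 follows.

For $s=0$ the same argument applies with $\mathcal F_k(0)$ on the right-hand
side. Under the hypotheses of assertion 5, $\mathcal F_k(0)$ converges to
$\frac12\int_\Omega\rho(c(0))|\ve_0|^2\sd x+\E_0$. This proves assertion 5 and
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
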